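\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}}

\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\title[Envelopes of holomorphy of real algebraic domains]
{Envelopes of holomorphy of real algebraic domains\\ need not be finitely sheeted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\ge 3$ there is a bounded domain in $\cc^n$, with nonsingular real
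algebraic boundary, whose envelope of holomorphy has an unbounded number of sheets. Thus the
finiteness asked for by Stens{\o}nes fails even in the algebraic category. The set of points to
which all holomorphic functions on this domain continue is not definable in any o-minimal
structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}
Let $\Omega$ be a domain in $\cc^n$ and let $\pr:\widehat\Omega\to\cc^n$ be its envelope of
holomorphy. We call $\widehat\Omega$ {\sl finitely sheeted} if the cardinalities of the fibers of
$\pr$ are bounded. We call $\Omega$ {\sl real algebraic} if it is bounded and
\[
\Omega=\{\rho>0\},\qquad d\rho\neq0\ \text{ on }\ \{\rho=0\},
\]
for some real polynomial $\rho$. The main result of this paper is the following.

\begin{thm}\label{main}
For every $n\ge3$ there exists a real algebraic domain $\Omega\subset\cc^n$ whose envelope of
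holomorphy is not finitely sheeted. For $n=3$ it can be chosen so that
\[
\#\pr^{-1}(\tau z_1,\tau z_2,\tau^2w)\longrightarrow\infty
\quad\text{ as }\quad\tau\to0,\ \tau\ne0,
\]
for all $(z_1,z_2,w)$ in a dense open subset of $\cc^3$.
\end{thm}

\begin{rema}
The theorem asserts that the number of sheets is unbounded. We do not prove that a single fiber
is infinite, or that $\widehat\Omega$ has infinite volume. The method gives nothing for $n=2$.
\end{rema}

\subsection{Applications}
Stens{\o}nes asked whether the envelope of holomorphy of a bounded domain with smooth boundary is
finitely sheeted, see Problem 3.3.1\,A in \cite{BFGK}. The question is repeated as Problem 1.1 in
\cite{J} and recalled in \cite{HP}. Infinitely sheeted envelopes of bounded domains with
irregular boundary are classical. Hazra and Porten \cite{HP} construct, for each given $k$, a
truncated tube whose envelope has at least $k$ sheets. We know of no published example with smooth
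boundary and an unbounded number of sheets.

Real analytic boundaries are the case where finiteness is most to be expected. They cannot spiral
or oscillate infinitely often, and they contain no complex curves \cite{DF}. Analytic continuation
of {\sl mappings} between them is very regular. Proper holomorphic maps extend past the boundary,
by Diederich and Pinchuk \cite{DP} for $n=2$ and by the recent preprint of Edigarian \cite{E} in
general. Ivashkovich \cite{I2} showed that a meromorphic map which sends a strictly pseudoconvex
real analytic hypersurface of $\cc^2$ into such a boundary is continuous from one side.

Theorem \ref{main} shows that the continuation forced on {\sl all} holomorphic functions is not
tame. This remains so if one forgets the sheets.

\begin{corol}\label{wild}
For the domain constructed in Theorem \ref{main}, the bounded open set $\pr(\widehat\Omega)$ is not
definable in any o-minimal expansion of the real field. In particular it is not subanalytic.
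\end{corol}

The sheets are seen by functions of any finite smoothness up to the boundary. A function which is
analytic up to the boundary sees only boundedly many of them. Say that $f\in\calo(\Omega)$ has
{\sl bounded ambiguity} if the number of values of its extension on a fiber of $\pr$ is bounded.

\begin{corol}\label{smooth}
For the same domain and every $\ell<\infty$ there is a function in
$\calo(\Omega)\cap C^\ell(\overline\Omega)$ of unbounded ambiguity. Every function holomorphic in
a neighborhood of $\overline\Omega$ has bounded ambiguity.
\end{corol}

\begin{rema}
By \cite{I1}, every meromorphic map from a domain $\Omega\subset\cc^n$ to a compact K\"ahler
manifold extends meromorphically to $\widehat\Omega$. Hence Theorem \ref{main} applies equally to
envelopes of meromorphy.
\end{rema}

\subsection{Origin of the example}
We start from the phenomenon which the hypothesis on complex curves in \cite{I2} is designed to
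exclude. The function $z_1^2/z_2$ is bounded on $\{\im z_2>|z_1|^2\}$, and its limit values at the
origin fill a disk. This is the disk on the second exceptional curve computed in
\cite[\S3.2]{I2}. So a smooth domain can reach a base point of a foliation while meeting only a
small transversal disk of leaves there.

We use a foliation of an affine surface whose leaves are transcendental parabolic curves, passing
through four base points of this kind. Finitely many algebraic pieces force holomorphic functions
to extend along entire leaves. By Liouville's theorem, a continuation across the leaves made at one
place is then copied along the whole leaf without loss. The holonomy is infinite, and the copies
overlap.

Several ingredients are borrowed. The surface comes from Serre's example of a non-affine algebraic
structure on $(\cc^*)^2$, see \cite[Ch.~VI, \S3]{Ha}. Placing different sheets at different radii
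of a Hartogs domain is a classical device, compare \cite{FZ,CT}. Letting a smooth Hartogs domain
touch a complex hypersurface from several sides, at different radii, is an idea of Barrett
\cite{B}.

\section{A foliation with parabolic leaves}

\subsection{Generalities}
We use the following standard facts, see \cite{H,JP}.

\smallskip\noindent
(E1) The envelope $\widehat\Omega$ is a Stein Riemann domain containing $\Omega$. Every
$f\in\calo(\Omega)$ extends to it and takes no new values. A path starting in $\Omega$ lifts to
$\widehat\Omega$ if all $f\in\calo(\Omega)$ continue along it with radii of convergence bounded
below independently of $f$.

\smallskip\noindent
(E2) A holomorphic map from $\Omega$ to a Stein manifold extends to $\widehat\Omega$.

\smallskip\noindent
(H) {\sl Hartogs' lemma.} Let $g_k$ be holomorphic functions on a connected manifold, with
$\frac1k\log|g_k|$ locally uniformly bounded above. Then the upper regularization
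$\varphi=(\limsup\frac1k\log|g_k|)^*$ is plurisubharmonic or identically $-\infty$. If
$\varphi\le c$ everywhere, then $\limsup\frac1k\log\sup_Y|g_k|\le c$ for every compact $Y$.

\smallskip\noindent
(L) {\sl Liouville's theorem.} A subharmonic function on the complement of a closed discrete subset
of $\cc$ is constant if it is bounded above.

\subsection{The surface}
Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Lambda=\zz+i\zz$. Set
\[
\omega_0=0,\quad\omega_1=\tfrac12,\quad\omega_2=\tfrac i2,\quad\omega_3=\tfrac{1+i}2,
\qquad e_j=\wp(\omega_j)\ \ (j=1,2,3).
\]
The function $Z(t)=\zeta(t)-2\zeta(\frac12)t$ is odd. By Legendre's relation,
\[
Z(t+1)=Z(t),\qquad Z(t+i)=Z(t)-2\pi i.
\]
Put $T=\cc\setminus\frac12\Lambda$ and $X=\{(x,y)\in\cc^2:x\ne e_1,e_2,e_3\}$. The map
\[
\Pi:T\times\cc\to X,\qquad\Pi(t,s)=\big(\wp(t),\ \wp'(t)(s-Z(t))\big),
\]
lies over the regular covering $\wp|_T$ and is an affine isomorphism on each fiber. So it is a
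regular covering, and its deck group is generated by
\begin{equation}\label{deck}
(t,s)\mapsto(t+1,s),\qquad(t,s)\mapsto(t+i,s-2\pi i),\qquad(t,s)\mapsto(-t,-s).
\end{equation}
These maps permute the sets $T\times\{s\}$, which we call the {\sl leaves}. The function
\[
\sigma=\cosh s
\]
descends to $X$. Note that $\sigma\in[-1,1]$ if and only if $\re s=0$.

We write points of $\cc^3$ as $(z,w)$ with $z=(z_1,z_2)$, and we set
\[
P(z)=z_1\prod_{j=1}^3(z_2-e_jz_1),\qquad
q:\{P\ne0\}\to X,\quad q(z,w)=\Big(\frac{z_2}{z_1},\frac w{z_1^2}\Big).
\]
The fiber of $q$ over $(x,y)$ is $\{(\tau,\tau x,\tau^2y):\tau\in\cc^*\}$.

\subsection{The four base points}
For $\omega\in\frac12\Lambda$ put $c_\omega=-2\pi i\im\omega$ and use the coordinates
\[
u=t-\omega,\qquad v=s-c_\omega .
\]
By \eqref{deck}, the expression of $\Pi$ in these coordinates depends only on $\omega$ modulo
$\Lambda$ and is invariant under $(u,v)\mapsto(-u,-v)$. Hence $v^2$ descends to a holomorphic
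function $\nu_j$ on
\[
X_j=\Pi\big(\{0<|t-\omega_j|<\tfrac14\}\times\cc\big),\qquad j=0,\dots,3.
\]
On $X_j$ we have $\sigma=\pm\cosh\sqrt{\nu_j}$, with the plus sign for $j=0$.

Define rational functions $\xi_j,\eta_j$ and linear forms $l_j$ by
\[
\xi_0=\frac1x,\quad\eta_0=1-\frac y{2x^2},\quad l_0=z_2;\qquad
\xi_j=\frac{2(x-e_j)}{\wp''(\omega_j)},\quad\eta_j=\frac y{\wp''(\omega_j)},\quad l_j=z_1
\quad(j\ge1).
\]
After composition with $q$, the functions $l_j\xi_j$ and $l_j^2\eta_j$ are polynomials, and
$(\xi_j,\eta_j,l_j)$ are holomorphic coordinates on $\{l_j\neq0\}\subset\cc^3$. The equation
$\xi_j=0$ defines one of the four planes which form $\{P=0\}$.

The function $Z(\omega_j+u)-c_{\omega_j}$ is odd in $u$. It is $1/u+O(u)$ for $j=0$ and $O(u)$ for
$j\ge1$. Substituting this in $\Pi$ we obtain, in all four cases,
\begin{equation}\label{local}
\xi_j=u^2a(u),\qquad\eta_j=uv\,b(u)+u^2c(u).
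\end{equation}
Here $a,b,c$ are even and holomorphic near $0$, and $a(0)=b(0)=1$. Therefore
$\xi_j\nu_j=ab^{-2}(\eta_j-u^2c)^2$ is holomorphic in $(\xi_j,\eta_j)$ near $\{\xi_j=0\}$, and
\begin{equation}\label{nu}
\nu_j=\frac{\eta_j^2}{\xi_j}+O(|\xi_j|+|\eta_j|)
\qquad\text{for small }\xi_j\text{ and }|\eta_j|\le2.
\end{equation}

\subsection{The function which will separate the sheets}\label{sepa}
Let $J=[-\frac12,\frac12]$ and
\[
\Phi(\sigma)=\frac1{2\pi i}\int_J\frac{i\arccos\lambda}{\lambda-\sigma}\,d\lambda,
\qquad\sigma\in\cc\setminus J.
\]
Let $\Delta$ be the disk of radius $\frac14$ centered at $-\pi^2/4$, and let $\Delta^-$ be its open
lower half. On $\Delta\cup\{\im\nu>0\}$ take the branch of $\sqrt\nu$ with positive imaginary part.
For $\nu\in\Delta$ we have $|\cosh\sqrt\nu|<\frac12$, and $\im\cosh\sqrt\nu$ has the sign of
$\im\nu$. By the Plemelj jump formula,
\begin{equation}\label{psi}
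\Psi(\nu)=
\begin{cases}
\Phi(\cosh\sqrt\nu),&\nu\in\Delta^-,\\
\Phi(\cosh\sqrt\nu)-\sqrt\nu,&\im\nu>0,
\end{cases}
\end{equation}
extends holomorphically to $\Delta\cup\{\im\nu>0\}$.

Consider the following open subsets of $X$:
\[
G^+=\{\sigma\notin J\},\quad G^0=X_0\cap\{\nu_0\in\Delta^-\},\quad
G^-=X_0\cap\{\nu_0\in\Delta\text{ or }\im\nu_0>0\}.
\]
Each is the image under $\Pi$ of a product of two plane domains, and so is connected. The functions
$F^+=\Phi\circ\sigma$ on $G^+$ and $F^-=\Psi\circ\nu_0$ on $G^-$ agree on
$G^0\subset G^+\cap G^-$. Hence they define a holomorphic function $F$ on the domain
\[
O=\{q\in G^+,\ |z|<3\}\ \cup\ \{q\in G^0\}\ \cup\ \{q\in G^-,\ |z|>3\}\subset\cc^3 .
\]
It equals $F^+\circ q$ on the first two sets and $F^-\circ q$ on the last two. Locally
$F^\pm\circ\Pi$ depends on $s$ only. Note also that
\begin{equation}\label{omit}
P\ne0\quad\text{ and }\quad\sigma\circ q\ne\tfrac12\qquad\text{on }O.
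\end{equation}
Our domain $\Omega$ will be contained in $O$.

\section{Extension along the leaves}

\subsection{Punctured disks}
Fix $0<\delta<\frac14$. Set $S=\{\re s>\delta/2\}$ and $r(v)=\min\{\delta/2,\,1/|v|\}$. For
$\omega\in\frac12\Lambda$ define
\begin{align*}
D_\omega&=\{0<|t-\omega|<\delta,\ |s-c_\omega|<\delta\},\\
\Gamma_\omega&=\{s\in S,\ |t-\omega|=r(s-c_\omega)\},\\
\Theta_\omega&=\{s\in S,\ 0<|t-\omega|<r(s-c_\omega)\}.
\end{align*}
In this section $Q$ is an open subset of $X$ such that
\begin{equation}\label{Q1}
\Pi(D_\omega\cup\Gamma_\omega)\subset Q\qquad\text{for all }\omega\in\tfrac12\Lambda.
\end{equation}

\begin{lem}\label{fill}
For $h\in\calo(Q)$ there is a function $H_\omega$, holomorphic in a neighborhood of
$\Theta_\omega\cup\Gamma_\omega$, which equals $h\circ\Pi$ near $\Gamma_\omega$. Moreover,
\begin{equation}\label{inv}
H_{\omega+1}(t+1,s)=H_{\omega+i}(t+i,s-2\pi i)=H_\omega(t,s)\qquad\text{on }\Theta_\omega.
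\end{equation}
\end{lem}

\begin{proof}
Expand $h\circ\Pi=\sum_{k\in\zz}g_k(s)(t-\omega)^k$ near $\Gamma_\omega$. The coefficients are
holomorphic on $S$, since locally in $s$ they are integrals over a fixed circle. For the same
reason the functions $\frac1k\log|g_{-k}|$, $k\ge1$, are locally uniformly bounded above.

If $s$ lies in the nonempty open set $S\cap\{|s-c_\omega|<\delta\}$, then $h\circ\Pi(\cdot,s)$ is
holomorphic in the whole punctured disk, so $\frac1k\log|g_{-k}(s)|\to-\infty$. By (H) this holds
locally uniformly on $S$. The negative part of the series therefore converges for all $t\ne\omega$,
and we let $H_\omega$ be the sum of the series. Formula \eqref{inv} follows from \eqref{deck}.
\end{proof}

\subsection{A tube of complete leaves}
Map $S$ onto the unit disk by
\[
\beta(s)=\frac{s-\delta/2-1}{s-\delta/2+1},
\]
and let $U=\{|\beta|<\frac12\}$. For a positive integer $K$ put $T_K=\{t\in T:|\im t|<K\}$ and
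\[
\Sigma_K=(T_K\times U)\setminus\bigcup_\omega\Theta_\omega.
\]
Modulo $t\mapsto t+1$, this set is relatively compact in $T\times S$. Hence
$\Pi(\Sigma_K)\Subset G^+$.

\begin{lem}\label{tube}
There is an integer $K_0$, depending only on $\delta$, with the following property. Suppose that
$Q$ satisfies \eqref{Q1} and
\begin{equation}\label{Q2}
\Pi(\Sigma_{K_0})\subset Q.
\end{equation}
Then for every $h\in\calo(Q)$ there is $H\in\calo(T\times U)$ which equals $h\circ\Pi$ near
$\Gamma_\omega\cap(T\times U)$ for all $\omega$.
\end{lem}

\begin{proof}
Call $K$ {\sl good} if some $H\in\calo(T_K\times U)$ equals $H_\omega$ on
$\Theta_\omega\cap(T\times U)$ whenever $|\im\omega|<K$. By the identity theorem such an $H$ is
unique, and by \eqref{inv} it has period $1$ in $t$.

The integer $K_0$ is good: take $h\circ\Pi$ on $\Sigma_{K_0}$ and $H_\omega$ on each
$\Theta_\omega$. We show that if $K$ is good and larger than a constant depending only on $\delta$,
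then $2K$ is good. This will prove the lemma.

\step1 Write $H=\sum_{k\ge0}a_k(t)\beta^k$. By Cauchy's inequalities,
\begin{equation}\label{far}
|a_k|\le C\,3^k\qquad\text{on the lines }|\im t|=K-\tfrac14.
\end{equation}
Put $\varrho=1-K^{-3}$. If $|\beta(s)|\le\varrho$ and $|\im\omega|<K$, then
$|s-c_\omega|=O(K^3)$, so $r(s-c_\omega)>2K^{-4}$ for large $K$. Thus
\begin{equation}\label{hole}
\{0<|t-\omega|<2K^{-4}\}\times\{|\beta|\le\varrho\}\subset\Theta_\omega .
\end{equation}
Near $\omega$ the $a_k$ are also the Taylor coefficients of $H_\omega$. Consequently
\begin{equation}\label{near}
|a_k|\le C\varrho^{-k}\qquad\text{on the circles }|t-\omega|=K^{-4},\ |\im\omega|<K.
\end{equation}
The constant $C$ depends on $h$ and $K$, but not on $k$.

\step2 Remove the disks bounded by these circles from the strip $|\im t|\le K-\frac14$. The
quotient of the remaining set by $\zz$ is compact. Let $\mu$ be the harmonic function on it which
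equals $1$ on the two lines and $0$ on the circles. By \eqref{far}, \eqref{near} and the maximum
principle,
\begin{equation}\label{two}
|a_k(t)|\le C\varrho^{-k}3^{k\mu(t)}.
\end{equation}

Extended by zero into the disks, $\mu$ is subharmonic in the strip. Let $\mu_p$ be its maximum on
$\{|\im t|\le p\}$. Take an integer $p\le K-2$ and a point $t$ outside the disks with
$|\im t|\le p$. There is $\omega\in\frac12\Lambda$ with $|\im\omega|\le p$ and
$|t-\omega|\le\frac12$. The maximum principle on the annulus with center $\omega$ and radii
$K^{-4}$ and $1$ gives
\[
\mu(t)\le\mu_{p+1}\,\frac{\log(K^4|t-\omega|)}{\log K^4}
\le\mu_{p+1}\Big(1-\frac{\log2}{4\log K}\Big).
\]
Therefore, for large $K$,
\[
\mu_2\le\Big(1-\frac{\log2}{4\log K}\Big)^{K-3}\le K^{-4}.
\]
Use \eqref{two} outside the disks and \eqref{hole} inside them. It follows that the series converges
locally uniformly on $T_2\times U'$, where $U'=\{|\beta|<1-2K^{-3}\}$. Its sum $H'$ equals
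$H_\omega$ on $\{0<|t-\omega|<K^{-4}\}\times U'$ whenever $|\im\omega|<2$.

\step3 By \eqref{inv}, the identity $H'(t+i,s-2\pi i)=H'(t,s)$ holds for $t$ near $0$. The set where
both sides are defined is connected, so it holds on all of this set.

For $s\in U$ and $|k|\le2K$ we have
\[
1-|\beta(s+2\pi ik)|^2=\frac{4\re(s-\delta/2)}{|s+2\pi ik-\delta/2+1|^2}\ge\frac c{K^2},
\]
with an absolute constant $c>0$. Hence $U+2\pi ik\subset U'$ for large $K$. The functions
\[
H'(t-ki,\,s+2\pi ik),\qquad|\im t-k|<1,\quad|k|\le2K,
\]
therefore glue to a holomorphic function on $T_{2K}\times U$. By \eqref{inv} it equals $H_\omega$
for $t$ near $\omega$, and so on the connected set $\Theta_\omega\cap(T\times U)$. Thus $2K$ is good.
\end{proof}

\subsection{Passing to other leaves}

\begin{lem}\label{copy}
Let $H$ be holomorphic on $T\times\{|s-s_1|<\eps\}$. Suppose that the germ of $H$ at some point
$(t_1,s_1)$ extends to the bidisk of radius $\eps_0$ centered at this point. Then $H$ extends to
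$T\times\{|s-s_1|<\eps_0\}$.
\end{lem}

\begin{proof}
Write $H=\sum a_k(t)(s-s_1)^k$ and put $\varphi=(\limsup\frac1k\log|a_k|)^*$. Then
$\varphi\le-\log\eps$ on $T$. By (H) and (L), $\varphi$ is constant, possibly $-\infty$. Near $t_1$
we have $\varphi\le-\log\eps_0$. Hence this bound holds everywhere, and (H) gives the convergence.
\end{proof}

\section{Construction of the domain}

\subsection{Pieces tangent to the four planes}
Fix $j$ and omit it from $\xi_j,\eta_j,l_j$. Given $R>0$, $|\theta|=1$ and a large $M$, consider
pairs of functions of two types on $\{l\ne0\}$:
\begin{align*}
&\text{(I)}&L&=\re(\theta\xi),&
N&=M\big(|\xi|^2+|\eta|^2+(|l|^2-R^2)^2\big);\\
&\text{(II)}&L&=\re(\theta\eta^2\bar\xi),&
N&=M\big(|\xi|^2+(|\eta|^2-1)^2+(|l|^2-R^2)^2\big).
\end{align*}
The set $C=\{N=0\}$ is a real algebraic circle or torus in $\{P=0\}$. On it $L=0$, $dL\ne0$, and
$|z|$ is a constant proportional to $R$. Near $C$ the function $N$ is comparable to
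$\dist(\cdot,C)^2$. Both $L$ and $N$ become polynomials after multiplication by $|l|^8$.

For both types, $L\ge N$ implies $\sqrt{N/M}\le1/(M-1)$. So the sets $\{L\ge N\}$ are compact for
large $M$ and shrink to $C$ as $M\to\infty$.

We take $25$ such pairs $(L_\alpha,N_\alpha)$, and put $C_\alpha=\{N_\alpha=0\}$ and
$B_\alpha=\{L_\alpha>2N_\alpha\}$.
\begin{itemize}
\item For each $j=0,\dots,3$ take three pairs of type (I), with $\theta^3=1$, and three pairs of
type (II), with $\theta=1,i,-i$. Number them $\alpha=1,\dots,24$. Choose the radii $R$ so that
$|z|$ takes distinct values in $(1,2)$ on the sets $C_\alpha$.
\item For $\alpha=25$ take $j=0$, type (II) and $\theta=-i$. Choose $R$ so that $4<|z|<5$ on
$C_{25}$.
\end{itemize}

\begin{lem}\label{pieces}
If $M$ is large enough, the following holds for some $\delta\in(0,\frac14)$ and $M'>4/\delta^2$.
\begin{enumerate}
\item[(i)] The sets $\{L_\alpha\ge N_\alpha\}$ are pairwise disjoint. They lie in $\{1<|z|<2\}$ for
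$\alpha\le24$ and in $\{4<|z|<5\}$ for $\alpha=25$.
\item[(ii)] On $\{L_\alpha\ge N_\alpha\}\setminus C_\alpha$ we have $|\nu_j|\le\frac14$ for type
{\rm(I)} and $\re(\theta\nu_j)\ge1$ for type {\rm(II)}. This set is contained in $O$.
\item[(iii)] The set $\Pi(D_{\omega_j})$ is covered by the projections $q(B_\alpha)$ of the three
pieces of type {\rm(I)} with this $j$.
\item[(iv)] For a piece of type {\rm(II)}, $q(B_\alpha)$ contains $\Pi(\omega_j+u,c_{\omega_j}+v)$
whenever $\re(\theta v^2)>M'$ and $|uv|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) holds because the sets shrink to the $C_\alpha$.

On $\{L\ge N\}\setminus C$ the coordinate $\xi$ is small and nonzero. So $q$ is defined there and
takes values in $X_j$. For type (I) we have $|\eta^2/\xi|\le1/M$. For type (II) we have
$\re(\theta\eta^2/\xi)=L/|\xi|^2\ge M$. The inequalities in (ii) now follow from \eqref{nu}.

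The first of them gives $|\sigma|\ge2-\cosh\frac12>\frac12$. The second gives
$\nu_j\notin(-\infty,0]$, hence $\sigma\notin[-1,1]$. For $\alpha=25$ it also gives $\im\nu_0>0$.
Together with (i) this proves the inclusion in $O$.

Now fix $M$. On $D_{\omega_j}$, formula \eqref{local} gives $|\xi|^2+|\eta|^2=O(\delta^2|\xi|)$. One
of the three cube roots of unity satisfies $\re(\theta\xi)\ge|\xi|/2$. Taking $|l|=R$ and $\delta$
small, we get (iii).

If $|uv|=1$ and $v$ is large, then \eqref{local} gives $|\eta|^2-1=O(|\xi|)$. At $|l|=R$ we
therefore have $N=O(|\xi|^2)$. By \eqref{nu}, $L=|\xi|^2\big(\re(\theta v^2)+O(1)\big)$. This
proves (iv).
\end{proof}

\subsection{Joining the pieces}\label{join}
Fix $M,\delta,M'$ as in Lemma \ref{pieces}, and take $K_0$ from Lemma \ref{tube}. The open sets
$Q_\alpha=q(B_\alpha)$ are semialgebraic. Hence they and their pairwise intersections have finitely
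many connected components, see \cite{BCR}. We have $Q_\alpha\subset G^+$ for $\alpha\le24$, and
$Q_{25}\subset G^-$.

The set
\[
\{v:\ \re v\ge\delta/2,\ \ |\im v^2|\le M',\ \ \re v^2\le M'\}
\]
is compact. By Lemma \ref{pieces}\,(iv), the part of $\Pi(\Gamma_{\omega_j})$ not covered by
$Q_1,\dots,Q_{24}$ is therefore relatively compact in $G^+$.

Choose a ball $V\Subset G^0$. Since $G^\pm$ are connected, there are domains $W^\pm\Subset G^\pm$,
both containing $V$, such that:
\begin{itemize}
\item $W^+$ contains $\Pi(\Sigma_{K_0})$ and the uncovered parts of the four sets
$\Pi(\Gamma_{\omega_j})$;
\item $W^+$ meets every component of $Q_\alpha\cap Q_{\alpha'}$ for all $\alpha,\alpha'\le24$,
including $\alpha=\alpha'$;
\item $W^-$ meets every component of $Q_{25}$.
\end{itemize}
Then
\[
Q^+=W^+\cup Q_1\cup\dots\cup Q_{24}\qquad\text{and}\qquad Q^-=W^-\cup Q_{25}
\]
are connected, and $Q^+$ satisfies \eqref{Q1} and \eqref{Q2}. Finally put
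\begin{gather*}
B^+=\{q\in W^+,\ 1<|z|<2\},\qquad B^-=\{q\in W^-,\ 4<|z|<5\},\\
B^0=\{q\in V,\ 1<|z|<5\},\qquad B=B^+\cup B^0\cup B^-\cup\bigcup_\alpha B_\alpha .
\end{gather*}
The sets $B^+,B^0,B^-$ are relatively compact in $O$. Each of the $28$ sets forming $B$ meets a
fiber of $q$ in an annulus $\{r_1<|z_1|<r_2\}$ or not at all. Every component of every $B_\alpha$
meets $B^+$ or $B^-$, so $B$ is connected.

\subsection{Making the boundary algebraic}
Write $C=\bigcup_\alpha C_\alpha$. This set is disjoint from $O$, and
$C\subset\overline B\subset O\cup C$.

\begin{lem}\label{alg}
There is a real algebraic domain $\Omega$ such that $B\subset\Omega\subset O$ and
$\overline\Omega\subset O\cup C$. Near $C_\alpha$ the set $\overline\Omega$ is contained in
$\{L_\alpha\ge N_\alpha\}$.
\end{lem}

\begin{proof}
Multiply $L_\alpha$ and $N_\alpha$ by $|l_j|^8$, so that they become polynomials. Choose real
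polynomials $p_\alpha\ge0$ with zero sets $C_\alpha$. Put
\[
A=\prod_\alpha p_\alpha^2,\qquad A_\alpha=A/p_\alpha^2,\qquad
\rho_\alpha=A_\alpha\big(L_\alpha-\tfrac32N_\alpha\big).
\]
Note that $p_\alpha^2=O(\dist(\cdot,C_\alpha)^4)$. So there are disjoint bounded neighborhoods
$V_\alpha\supset C_\alpha$ on which
\[
l_j\ne0,\qquad d\rho_\alpha\ne0,\qquad p_\alpha^2\le\tfrac12N_\alpha,
\qquad\text{and}\qquad B\cap V_\alpha=B_\alpha\cap V_\alpha .
\]

\step1 We first find a smooth defining function. Take smaller neighborhoods
$V_\alpha'\Subset V_\alpha$ of $C_\alpha$. With cut-off functions construct a smooth $\phi_1$ such
that $\phi_1=\rho_\alpha$ on $V'_\alpha$, $\phi_1\le\rho_\alpha$ on $V_\alpha$, and $\phi_1<0$
outside a compact subset of $\bigcup V_\alpha$. By Lemma \ref{pieces}\,(ii), $\{\phi_1\ge0\}$ is a
compact subset of $O\cup C$.

Choose a smooth $\psi\ge0$ with compact support in $O$ which is positive on the compact set
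$(\overline B\cup\{\phi_1\ge0\})\setminus\bigcup V_\alpha'$. For large $\lambda$ the function
$\phi=\phi_1+\lambda\psi$ is positive on $\overline B\setminus C$. By Sard's theorem, applied to
$-\phi_1/\psi$, we can choose $\lambda$ so that $d\phi\ne0$ at the zeros of $\phi$ where $\psi>0$.
Any other zero lies in some $V'_\alpha$. There $d\psi=0$, so $d\phi=d\rho_\alpha\ne0$.

Thus $0$ is a regular value of $\phi$. The set $\{\phi>0\}$ has finitely many components, and their
closures are disjoint. Decrease $\phi$ near the components which do not contain $B$, so that they
disappear. Now $\{\phi>0\}$ is connected, and $\{\phi\ge0\}$ is a compact subset of $O\cup C$.
Moreover, $\phi=\rho_\alpha$ on some neighborhood $V_\alpha''\subset V'_\alpha$ of $C_\alpha$.

\step2 The function $g_0=(\phi-\sum\rho_\alpha)/A$ is smooth on $\cc^3$. Indeed, on $V''_\alpha$ it
equals $-\sum_{\alpha'\ne\alpha}(L_{\alpha'}-\frac32N_{\alpha'})/p_{\alpha'}^2$.

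Let $\{\phi\ge0\}$ and all $V_\alpha$ lie in the ball of radius $R_1/2$ about the origin. Take a
real polynomial $g_1$ which is $C^1$-close to $g_0$ on the closed ball of radius $2R_1$. For a large
integer $k$ set
\[
g=g_1-\Big(\frac{|z|^2+|w|^2}{R_1^2}\Big)^k,\qquad
\rho=\sum_\alpha\rho_\alpha+Ag=\phi+A(g-g_0).
\]
On the ball of radius $\frac34R_1$, the function $g$ is $C^1$-close to $g_0$, and so $\rho$ is
$C^1$-close to $\phi$. Between the radii $\frac34R_1$ and $2R_1$ we have
$\rho\le\phi+A(g_1-g_0)<0$. Beyond the radius $2R_1$ the continuous semialgebraic function
$g_1+\sum\rho_\alpha/A$ has polynomial growth, so $\rho<0$ there too when $k$ is large.

Hence $0$ is a regular value of the polynomial $\rho$, and $\Omega=\{\rho>0\}$ is bounded and
diffeomorphic to $\{\phi>0\}$. In particular it is connected. We may assume that $|g-g_0|\le1$ on
$V_\alpha''$, and then
\[
L_\alpha-2N_\alpha\le\rho/A_\alpha\le L_\alpha-N_\alpha\qquad\text{on }V''_\alpha.
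\]
This gives the required inclusions in $V_\alpha''$. Outside $\bigcup V_\alpha''$ we have $\phi>0$ on
$\overline B$ and $\phi<0$ off $O$. By compactness the same holds for $\rho$, if the approximation
is close enough.
\end{proof}

\section{Sheets of the envelope}

\subsection{Laurent coefficients}
From now on $\Omega$ is the domain of Lemma \ref{alg}. Denote by $\cala$ the Fr\'echet algebra of
pairs $h=(h^+,h^-)\in\calo(Q^+)\times\calo(Q^-)$ such that $h^+=h^-$ on $V$.

Let $f\in\calo(\Omega)$. On each of the sets forming $B$ we have a Laurent expansion
\begin{equation}\label{laurent}
f=\sum_{m\in\zz}z_1^m\,h_m\circ q,
\end{equation}
with coefficients holomorphic on the projection of this set. For $\alpha\le24$ we have
$B_\alpha\cap q^{-1}(W^+)\subset B^+$. So the coefficients on $Q_\alpha$ and on $W^+$ agree on
$Q_\alpha\cap W^+$. Since $W^+$ meets every component of $Q_\alpha\cap Q_{\alpha'}$, the
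coefficients on $Q_\alpha$ and $Q_{\alpha'}$ agree as well.

We obtain functions $h_m^+\in\calo(Q^+)$, and in the same way $h_m^-\in\calo(Q^-)$. They agree on
$V$ because $B^0\subset\Omega$. Thus $h_m\in\cala$.

Let $Y$ be a compact subset of the disjoint union $Q^+\sqcup Q^-$. Since $|z|<5$ on $B$, Cauchy's
inequalities give
\begin{equation}\label{cauchy}
\sup_Y|h_m|\le C\eps_Y^{-m},\qquad\sup_Y|h_{-m}|\le C\,5^m\qquad(m\ge0).
\end{equation}
Here $C$ is a constant depending on $f$ and $Y$, while $\eps_Y>0$ does not depend on $f$. Since
$z_1=z_2/x$, we also have
\begin{equation}\label{decay}
\limsup_{m\to\infty}|h^+_{-m}(x,y)|^{1/m}\le5/|x|\qquad\text{on }Q^+.
\end{equation}

\subsection{Continuation near the origin}

\begin{lem}\label{sheet}
Let $\Pi(t,s)\in Q^\pm$. Take any $t'\in T$ and put $(x',y')=\Pi(t',s)$. Then for all sufficiently
small $\tau\ne0$ there is a point of $\widehat\Omega$ over $(\tau,\tau x',\tau^2y')$ at which the
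extension of $F$ takes the value $F^\pm(\Pi(t,s))$.
\end{lem}

\begin{proof}
\step1 We continue the elements of $\cala$. Fix $(t_0,s_0)\in\Gamma_0$ with $s_0\in U$. Join
$\Pi(t_0,s_0)$ to $\Pi(t,s)$ by a path. For the plus sign take it in $Q^+$. For the minus sign let
it run in $Q^+$ to a point of $V$, and from there in $Q^-$. Lift the path to $T\times\cc$, starting
at $(t_0,s_0)$. Deck transformations permute the leaves, so we may assume that the lift ends at
$(t,s)$.

For $h\in\cala$, the germs of $h^\pm\circ\Pi$ form an analytic continuation along the lift. They
converge in bidisks of a radius $\eps_0$ independent of $h$. Choose points
$(t_0,s_0),\dots,(t_p,s_p)=(t,s)$ on the lift, so that the arc from each point to the next lies in
the bidisk centered at the former. Let $U_k$ be the disk of radius $\eps_0$ centered at $s_k$. We
may assume that $U_0\subset U$.

Apply Lemma \ref{tube} to $h^+$, and then Lemma \ref{copy} at each successive point. We find that
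the germ at $(t_k,s_k)$ extends to a function
\[
E_kh\in\calo(T\times U_k).
\]
Consecutive functions agree on the intersection of their domains.

Each $E_k$ is an algebra homomorphism. Its graph is closed by the identity theorem, so it is
continuous. Thus for every compact $Y'\subset T\times U_k$ there are a compact
$Y\subset Q^+\sqcup Q^-$ and a constant $C$ with $\sup_{Y'}|E_kh|\le C\sup_Y|h|$. Applying this to
the powers of $h$, we get
\begin{equation}\label{hull}
\sup_{Y'}|E_kh|\le\sup_Y|h|\qquad\text{for all }h\in\cala.
\end{equation}

\step2 We estimate the negative part of \eqref{laurent}. For $f\in\calo(\Omega)$ put
\[
\varphi_k=\Big(\limsup_{m\to\infty}\frac1m\log|E_kh_{-m}|\Big)^*\qquad\text{on }T\times U_k.
\]
By \eqref{cauchy} and \eqref{hull}, (H) applies and $\varphi_k\le\log5$. By (L), $\varphi_0$ is
constant on each leaf.

Fix $s^*\in U_0$. For $d=1,2,\dots$ let $t^*_d=di+r(s^*+2\pi id)$, so that
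$(t_d^*,s^*)\in\Gamma_{di}$. By Lemma \ref{tube}, $E_0h=h^+\circ\Pi$ near this point. The identity
theorem extends this equality to a neighborhood independent of $h$. Therefore \eqref{decay} gives
\[
\varphi_0(t_d^*,s^*)\le\log5-\log|\wp(t_d^*)|.
\]
The right-hand side tends to $-\infty$, because $t_d^*-di\to0$. Hence $\varphi_0\equiv-\infty$.

Consecutive functions $\varphi_k$ agree on nonempty open sets, so all of them are identically
$-\infty$. By (H), $|E_kh_{-m}|^{1/m}\to0$ locally uniformly on $T\times U_k$.

\step3 Choose a path from $(t_0,s_0)$ to $(t',s)$ which consists of successive arcs in
$T\times U_0,\dots,T\times U_p$. Fix compact neighborhoods of these arcs. By Step 2, \eqref{cauchy}
and \eqref{hull}, the series
\[
\sum_{m\in\zz}\tau^mE_kh_m
\]
converge locally uniformly for $0<|\tau|<\eps$ over these neighborhoods. Here $\eps>0$ does not
depend on $f$.

Take a point of $B\cap\{|z|<2\}$ over $\Pi(t_0,s_0)$, and let $\tau_0$ be its coordinate $z_1$.
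Over a fixed neighborhood of $(t_0,s_0)$, the series with $k=0$ converges on a fixed punctured disk
containing $\tau_0$. Near $\tau_0$ it is the expansion \eqref{laurent} of $f$.

We can therefore continue every $f\in\calo(\Omega)$ as follows. First move from $\tau_0$ to any
given $\tau$ with $0<|\tau|<\min\{\eps,|\tau_0|\}$. Then move along the chosen path, keeping $\tau$
fixed. The variables of $T\times\cc$ together with $\tau=z_1$ are local holomorphic coordinates on
$\{P\ne0\}$. So by (E1) this defines a point of $\widehat\Omega$ over $(\tau,\tau x',\tau^2y')$.

For $f=F$ the only nonzero coefficient is $h_0=(F^+,F^-)$. The function $E_ph_0$ does not depend on
the first variable, since this is true of its germ at $(t,s)$. Its value at $(t',s)$ is thus
$F^\pm(\Pi(t,s))$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $n=3$}
Take a point $(z,w)$ in the dense open set where $P\ne0$ and $\sigma\circ q\notin[-1,1]$. By
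\eqref{deck} we can write $q(z,w)=\Pi(t,s)$ with $\re s>0$. Put $v_k=s+2\pi ik$. Then
\[
\im v_k^2=2\re s\,(\im s+2\pi k)\to+\infty\qquad\text{as }k\to+\infty.
\]
By Lemma \ref{pieces}\,(iv), $\Pi(1/v_k,v_k)\in Q_{25}\subset Q^-$ for all large $k$. By \eqref{psi},
the value of $F^-$ at this point is
\begin{equation}\label{values}
\Phi(\cosh s)-s-2\pi ik.
\end{equation}

Apply Lemma \ref{sheet} to the point $(1/v_k,v_k)$ with $t'=t-ki$. By \eqref{deck},
\[
\Pi(t-ki,v_k)=\Pi(t,s)=q(z,w).
\]
So for each large $k$ and all sufficiently small $\tau\neq0$, the extension of $F$ takes the value
\eqref{values} at some point over $(\tau z,\tau^2w)$. These values are distinct for distinct $k$,
and any finite number of them occur together once $\tau$ is small. Hence
$\#\pr^{-1}(\tau z,\tau^2w)\to\infty$. \qed

\section{Applications and generalizations}

\subsection{Higher dimensions}
For $n>3$ put
\[
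\Omega_n=\{(z,w,z')\in\cc^3\times\cc^{n-3}:\ \rho(z,w)>|z'|^2\}.
\]
This is a real algebraic domain. By (E2), the inclusion $\Omega\times\{0\}\to\Omega_n$ and the
projection $\Omega_n\to\Omega$ extend to the envelopes. By the identity theorem the extensions are
compatible with $\pr$, and their composition is the identity of $\widehat\Omega$.

Thus the fibers of $\widehat\Omega$ inject into those of $\widehat\Omega_n$, which completes the
proof of Theorem \ref{main}. Moreover,
$\pr(\widehat\Omega_n)\cap\{z'=0\}=\pr(\widehat\Omega)\times\{0\}$. So it suffices to prove
Corollary \ref{wild} and the first assertion of Corollary \ref{smooth} for $n=3$.

\subsection{Proof of Corollary \ref{wild}}
By \eqref{omit} and (E1), we have $P\neq0$ and $\sigma\circ q\ne\frac12$ on $\pr(\widehat\Omega)$.
Fix $t\in T$ and consider
\[
I=\big\{\lambda\in\rr:\ \Pi(t,i\lambda)\in q(\pr(\widehat\Omega))\big\}.
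\]
The map $q$ is rational and the map $\lambda\mapsto\Pi(t,i\lambda)$ is affine. If
$\pr(\widehat\Omega)$ were definable in an o-minimal structure, $I$ would therefore be a finite
union of points and intervals, see \cite{D}.

Since $\cosh(\pi i/3)=\frac12$, the set $I$ misses $\frac\pi3+2\pi\zz$. On the other hand
$\Pi(\delta/2,0)\in\Pi(D_0)\subset Q^+$, and $\Pi(t+ki,0)=\Pi(t,2\pi ik)$. Lemma \ref{sheet} then
shows that $I\supset2\pi\zz$. So $I$ has infinitely many components, a contradiction. The last
assertion follows because bounded subanalytic sets are definable in the o-minimal structure
$\rr_{\rm an}$. \qed

\subsection{Proof of Corollary \ref{smooth}}
By \eqref{values}, the function $P^{2\ell+2}F$ has unbounded ambiguity. It is holomorphic near
$\overline\Omega\setminus C$. We check that its derivatives of order at most $\ell$ tend to zero at
$C$.

Near $C_\alpha$, the function $F$ on $\Omega$ is a holomorphic function of $\nu=\nu_j$. By Lemma
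\ref{alg}, $\nu$ satisfies the inequality of Lemma \ref{pieces}\,(ii) there. For type (I), all
derivatives of $F$ in $\nu$ are bounded. For type (II), on the half-plane
$\re(\theta\nu)\ge\frac12$ we have $|\re\sqrt\nu|\ge\frac14|\nu|^{-1/2}$, and so
\[
\dist(\sigma,[-1,1])\ge\cosh(\re\sqrt\nu)-1\ge\frac1{32|\nu|}.
\]
Hence $F=O(|\nu|)$ on this half-plane. By Cauchy's inequalities, each derivative of $F$ in $\nu$ is
$O(|\nu|)$ for $\re(\theta\nu)\ge1$.

Since $\xi_j\nu$ is holomorphic, for both types the derivatives of $F$ of order $k$ in $(z,w)$ are
$O(|\xi_j|^{-2k-1})$. Near $C_\alpha$ the quotient $P/\xi_j$ is holomorphic. This proves that
$P^{2\ell+2}F\in C^\ell(\overline\Omega)$.

Finally, let $n$ be arbitrary and let $f$ be holomorphic on a domain $\Omega'\Supset\Omega$. By (E2)
the inclusion extends to a map $\iota:\widehat\Omega\to\widehat{\Omega'}$ compatible with the
projections. By (E1) its image lies in the holomorphic hull of $\overline\Omega$ in the Stein
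manifold $\widehat{\Omega'}$. This hull is compact, so it is covered by finitely many open sets on
which $\pr$ is injective. The extension of $f$ to $\widehat\Omega$ factors through $\iota$, and
therefore has bounded ambiguity. \qed

\end{document}
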